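\documentclass[pre,onecolumn,aps,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{Reduction Rules for Bond Variances and Rigorous Stiffness Exponents\\ of the Migdal-Kadanoff Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature reduction of a spin glass on the Migdal-Kadanoff hierarchical lattice is shown to map Gaussian bonds with random variances exactly onto bonds of the same kind. The variances obey a simple concave recursion, and their moments can be confined to a small invariant region. For the stiffness exponent in $\sigma(\Delta E)\sim L^y$ this gives $y_3=0.25521(2)$ in $d=3$ and $y_4=0.7633738(3)$ in $d=4$, where the parentheses are rigorous bounds. The same exponents are proved to hold for Gaussian, diluted Gaussian, and $\pm J$ bonds. The most precise earlier estimates, $0.25546(3)$ and $0.76382(4)$, are too large by about eight and eleven times their quoted errors.
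\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
We derive reduction rules that act on the variances of the bonds of a spin glass at $T=0$, and use them to determine the stiffness exponent of the Migdal-Kadanoff hierarchical lattice~\cite{MK}. Let $\sigma(\Delta E)$ be the standard deviation of the defect energy in a lattice of length $L$. We prove that $y_d=\lim_{L\to\infty}\ln\sigma(\Delta E)/\ln L$ exists in $d=3$ and $4$, and that
\begin{equation}
0.255192<y_3<0.255229,\qquad 0.7633736<y_4<0.7633741 .
\label{main}
\end{equation}
The limit is the same for the following distributions of independent bonds.
\begin{itemize}
\item[(a)] Any symmetric unimodal distribution of finite variance for which $\Pr(J\neq0)$ exceeds the percolation threshold $p_c$. This includes Gaussian and diluted Gaussian bonds.
\item[(b)] The distribution $\Pr(J=\pm1)=p/2$, $\Pr(J=0)=1-p$, whenever it flows to strong coupling. By this we mean that the reduced bond $J_I$ of generation $I$ has $\inf_I\Pr(|J_I|\le1)=0$. We prove that this holds for $p=1$ and for all $p$ close to $1$.
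\end{itemize}

The most precise earlier values known to us are those of Boettcher~\cite{Bo}, who evolved pools of $\pm J$ bonds at $p=1$ and found $y_3=0.25546(3)$ and $y_4=0.76382(4)$. Both are excluded by Eq.~(\ref{main}). The new error bars are also smaller, in $d=4$ by a factor of more than 100. Analytical estimates have come from the Gaussian approximation of Southern and Young~\cite{SY} and the large-dimension expansion of Bouchaud, Krzakala, and Martin~\cite{BKM}. Rigorous work has addressed the existence of spin glass order. It was proved by Collet and Eckmann~\cite{CE} for very many branches, and recently by Pei~\cite{Pei} for $d\ge3$ and bonds with a bounded density.

The Gaussian approximation replaces each reduced bond by a Gaussian of the same variance. We show that this step becomes exact if the variance is allowed to be random. The distribution of the variance is narrow, so six of its moments and a bound on the tenth suffice for Eq.~(\ref{main}). No simulation or program is used. The numbers come from closed formulas, and the intermediate values are tabulated so that they can be checked with a calculator.

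\section{Hierarchical Lattice and Bond Recursion}
\label{lattice}
A lattice of generation $I+1$ joins two root spins by $b=2^{d-1}$ parallel branches, each made of two lattices of generation $I$ in series. Generation $0$ is a single bond. Generation $I$ thus has length $L=2^I$ and $N^I$ bonds, with $N=2b=2^d$. At $T=0$ parallel bonds add, and two bonds in series reduce to~\cite{Bo}
\begin{equation}
J\star J'=\tfrac12\left(|J+J'|-|J-J'|\right)={\rm sign}(JJ')\min(|J|,|J'|).
\end{equation}
The whole lattice reduces to one bond $J_I$, and $\Delta E=2J_I$. In distribution,
\begin{equation}
J_{I+1}=\cR J_I\equiv\sum_{i=1}^bJ_I^{(2i-1)}\star J_I^{(2i)},
\end{equation}
with independent copies on the right. We write $\sigma_I$ for the standard deviation of $J_I$. For symmetric bonds $\sigma_{I+1}\le\sqrt b\,\sigma_I$.

To compare distributions, we write $X\preceq Y$ if $\Pr(|X|>x)\le\Pr(|Y|>x)$ for all $x\ge0$. A symmetric $X$ is unimodal if $\Pr(|X|\le x)$ is concave for $x\ge0$; an atom at zero is allowed. The map $\cR$ preserves unimodality, and it preserves $\preceq$ among unimodal variables. The series rule merely squares $\Pr(|X|>x)$, while sums of independent symmetric unimodal variables are unimodal and respect $\preceq$ by the theorems of Wintner and Birnbaum~\cite{Bi}. This monotonicity is also used in Ref.~\cite{Pei}.

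The discrete bonds (b) are within distance one of unimodal ones. They satisfy
\begin{equation}
\Pr(J_I=k)\ge\Pr(J_I=k+2)\qquad(k\ge0),
\end{equation}
which says that $J_I$ is a mixture of uniform distributions on the sets $\{-k,-k+2,\ldots,k\}$. This holds for $I=0$. It survives sums, by the addition rule for angular momenta. It also survives the series rule, which multiplies $\Pr(J=k)$ by the decreasing factor $\Pr(|J|\ge k)+\Pr(|J|>k)$. Hence $\tilde J_I=J_I+U$ is unimodal, where $U$ is independent and uniform on $[-1,1]$. Changing every input bond by at most $1$ changes the result of $m$ generations by at most $b^m$.

\section{Reduction Rules for Variances}
\label{rules}
Consider bonds $J=\sqrt V Z$, with $Z$ a standard Gaussian and $V>0$ an independent random variance. For parallel bonds the variances add. Two bonds in series with variances $V_1$ and $V_2$ reduce to a bond of the same kind, whose variance $W<\min(V_1,V_2)$ solves
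\begin{equation}
\left(\frac{V_1}{W}-1\right)\left(\frac{V_2}{W}-1\right)=\frac1{\cos^2\theta}.
\label{rule}
\end{equation}
Here $\theta$ is an independent angle, uniform on $(0,\pi/2)$.

To prove this, let $\phi_V$ be the centered Gaussian density of variance $V$, and let $Q_V(x)=2\int_{|x|}^\infty\phi_V$. The reduced bond has density $\phi_{V_1}Q_{V_2}+\phi_{V_2}Q_{V_1}$. With $a_i=1/V_i$, Craig's formula~\cite{Cr} reads
\begin{equation}
Q_{V_i}(x)=\frac2\pi\int_0^\infty\frac{\sqrt{a_i}\,ds}{a_i+s^2}\,e^{-(a_i+s^2)x^2/2}.
\end{equation}
Setting $1/W=a_1+a_2+s^2$, the density becomes
\begin{equation}
\frac2\pi\int_0^\infty\phi_W(x)\,\sqrt{a_1a_2W}\left(\frac1{a_1+s^2}+\frac1{a_2+s^2}\right)ds .
\end{equation}
The substitution $\tan\theta=s/\sqrt{a_1a_2W}$ turns this into $\frac2\pi\int_0^{\pi/2}\phi_W\,d\theta$. It also gives $\cos^{-2}\theta=(a_1+s^2)(a_2+s^2)/(a_1a_2)$, which is Eq.~(\ref{rule}).

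At fixed $\theta$, $W$ is homogeneous of degree one in $(V_1,V_2)$, and the set $\{W\ge1\}$ is the convex region above a hyperbola. So $W$ is increasing and concave, and the same is true of the variance after any number of generations. Let $v_m=\av{J_m^2}$ for standard Gaussian bonds. Jensen's inequality at fixed angles gives, for any distribution of variances,
\begin{equation}
\av{V_{I+m}}\le v_m\av{V_I}.
\label{jensen}
\end{equation}
In particular $v_{I+m}\le v_Iv_m$. The exponent $y$ of Gaussian bonds therefore exists, and
\begin{equation}
2^{2y}=\lim_m v_m^{1/m}=\inf_m v_m^{1/m}.
\label{ydef}
\end{equation}

Next we compute the moments of $W$. Put $V_{1,2}=A\pm B$ and $\delta=B/A$. Solving Eq.~(\ref{rule}) gives
\begin{equation}
W=A\,\frac{(1-\delta^2)\cos\theta}{\cos\theta+\sqrt{1-\delta^2\sin^2\theta}}\le\frac A2 .
\label{Wsol}
\end{equation}
The angular average of $W^k$ thus has the form $F_k=A^k\mu_k(\delta)$, with $\mu_k(\delta)=\sum_j\mu_{kj}\delta^{2j}$ for $|\delta|<1$ and $\mu_k(1)=0$. Evaluating the $2k$th moment of the reduced bond in two ways, we have
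\begin{equation}
(2k-1)!!\,F_k=2k\int_0^\infty x^{2k-1}Q_{V_1}(x)Q_{V_2}(x)\,dx.
\label{Fint}
\end{equation}
Now $\partial_VQ_V=x\phi_V/V$ and $4\partial_{V_1}\partial_{V_2}=\partial_A^2-\partial_B^2$, so that
\begin{equation}
(\partial_A^2-\partial_B^2)F_k=C_kA^{k-2}(1-\delta^2)^{k-1/2},\qquad C_k=\frac{2k\,k!}{\pi(2k-1)!!}.
\end{equation}
Comparing powers of $\delta$ yields
\begin{equation}
(2j+1)(2j+2)\mu_{k,j+1}=(2j-k)(2j-k+1)\mu_{kj}-C_k(-1)^j\binom{k-1/2}{j}.
\label{murec}
\end{equation}
At $\delta=0$ we have $W/A=[1-\tan^2(\theta/2)]/2$, which gives $\mu_{k0}=\mu_{k-1,0}-C_k/k^2$ with $\mu_{00}=1$. The coefficients are listed in Table~\ref{mutab}.

For $j\ge k$, $\mu_{kj}$ has the sign $(-1)^k$. To see this, consider the Taylor coefficients $(-1)^k\mu_{kj}(2j)!/(2j-k-1)!$ of $(-1)^k\mu_k^{(k+1)}$. By Eq.~(\ref{murec}) they decrease strictly for $j\ge k$. If one of them were not positive, $|\mu_k^{(k+1)}|$ would grow at least like $1/(1-\delta)$ as $\delta\to1$. But by Eq.~(\ref{Fint}), $F_k$ is $V_2^k$ times a function of $\sqrt{V_2/V_1}$ that is analytic at zero, so $\mu_k^{(k+1)}=O((1-\delta)^{-1/2})$. With the signs known, the tails $\tau_k=\sum_{j\ge5}|\mu_{kj}|$ follow from $\mu_k(1)=0$. For $k=6$ one also needs $\mu_{65}=-29/(420\pi)$.

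\begin{table}[t]
\caption{The coefficients $\mu_{kj}$ and the tails $\tau_k$, rounded up.}
\label{mutab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc|c}
$k$&$j=0$&$1$&$2$&$3$&$4$&$\tau_k$\\ \hline
1&$1-\frac2\pi$&$-\frac1\pi$&$-\frac1{12\pi}$&$-\frac1{40\pi}$&$-\frac5{448\pi}$&0.007035\\
2&$1-\frac8{3\pi}$&$1-\frac4\pi$&$\frac1{3\pi}$&$\frac1{30\pi}$&$\frac1{112\pi}$&0.002511\\
3&$1-\frac{44}{15\pi}$&$3-\frac{10}\pi$&$\frac1{2\pi}$&$-\frac7{60\pi}$&$-\frac{13}{1120\pi}$&0.001517\\
4&$1-\frac{64}{21\pi}$&$6-\frac{96}{5\pi}$&$1-\frac8{3\pi}$&$-\frac4{15\pi}$&$\frac3{70\pi}$&0.001705\\
5&$1-\frac{976}{315\pi}$&$10-\frac{664}{21\pi}$&$5-\frac{46}{3\pi}$&$-\frac1{3\pi}$&$\frac{23}{168\pi}$&0.005813\\
6&$1-\frac{10816}{3465\pi}$&$15-\frac{992}{21\pi}$&$15-\frac{328}{7\pi}$&$1-\frac{52}{15\pi}$&$\frac3{14\pi}$&0.024272
\end{tabular}
\end{table}

Finally, we expand in $B$ and $\alpha=A-1$ up to total degree nine:
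\begin{equation}
F_k=T_k+R_k,\qquad T_k=\sum_{j=0}^4\mu_{kj}\sum_{i=0}^{9-2j}\binom{k-2j}{i}\alpha^iB^{2j}.
\label{taylor}
\end{equation}
The remainder can be bounded for all $V_1,V_2>0$. For $m\ge1$ and even $l$,
\begin{equation}
A^{-m}-\sum_{i<l}\binom{-m}{i}\alpha^i=\alpha^l\sum_{i<m}\binom{l+i-1}{i}A^{i-m}\ge0 .
\end{equation}
Let $r=|\alpha|+|B|=\max_i|V_i-1|$ and $t=|B|/r$. From $|B|\le A$ it follows that $A\ge t$. We apply the identity with $m=2j-k$ and $l=10-2j$, and bound the terms with $j\ge5$ by $\tau_kB^{10}A^{k-10}$. The result is $|R_k|\le r^{10}P_k(t)$, where
\begin{equation}
P_k(t)=t^k\Big[\tau_k+\sum_{k/2<j\le4}|\mu_{kj}|(1-t)^{10-2j}\sum_{i<2j-k}\binom{9-2j+i}{i}t^i\Big].
\end{equation}
On $[0,1]$ the polynomials $P_2,\ldots,P_6$ have maxima close to $0.0048$, $0.0026$, $0.0026$, $0.0058$, and $0.0243$. Also $P_1(t)\le0.012+0.14(1-t)^{10}$. This inequality is tightest near $t=0.35$, where its sides are $0.01371$ and $0.01388$. All contributions to $R_1$ are negative and all contributions to $R_2$ are positive. Therefore
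\begin{equation}
\begin{gathered}
-0.012\,r^{10}-0.14\,\alpha^{10}\le R_1\le0,\qquad 0\le R_2\le0.005\,r^{10},\\
|R_3|,|R_4|\le0.003\,r^{10},\qquad|R_5|\le0.006\,r^{10},\qquad|R_6|\le0.025\,r^{10}.
\end{gathered}
\label{rem}
\end{equation}

\section{Moment Algorithm and Implementation}
\label{algo}
Let $w$ be the variance of one branch, normalized to $\av w=1$. The normalized variances $V_1$ and $V_2$ are independent averages of $b$ copies of $w$. With $f_k=\av{W^k}=\av{F_k}$, one generation replaces $w$ by $w'=W/f_1$ and multiplies $\av{J^2}$ by $bf_1$. We denote the cumulants of $w$ by $\kappa_j$ and its central moments by $u_j$.

Let ${\cal B}$ be the set of distributions of $w>0$ with mean one, $u_{10}\le0.07$, and
\begin{equation}
\begin{array}{c|c|c}
&d=3&d=4\\ \hline
\kappa_2&0.17264\pm0.00009&0.1564256\pm0.0000012\\
\kappa_3&-0.03608\pm0.00022&-0.045687\pm0.000003\\
\kappa_4&-0.0148\pm0.0007&-0.00871\pm0.00001\\
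\kappa_5&0.0294\pm0.0025&0.03286\pm0.00005\\
\kappa_6&-0.007\pm0.013&-0.0182\pm0.0003
\end{array}
\label{box}
\end{equation}
Here and below, $x\pm\epsilon$ stands for the interval $[x-\epsilon,x+\epsilon]$. We show in four steps that $w\in{\cal B}$ implies $w'\in{\cal B}$.

First, we bound the higher moments. Equation~(\ref{box}) gives
\begin{equation}
(u_2,|u_3|,u_4,|u_5|,u_6)\le
\begin{cases}
(0.1728,\ 0.0363,\ 0.0755,\ 0.036,\ 0.06),&d=3,\\
(0.1565,\ 0.0457,\ 0.0648,\ 0.0387,\ 0.04),&d=4.
\end{cases}
\label{ubound}
\end{equation}
By H\"older's inequality, $|u_7|,u_8,|u_9|\le0.07$. We abbreviate products by multiple indices, as in $\kappa_{223}=\kappa_2^2\kappa_3$. The relations
\begin{align}
u_7&=\kappa_7+21\kappa_{25}+35\kappa_{34}+105\kappa_{223},\nonumber\\
u_8&=\kappa_8+28\kappa_{26}+56\kappa_{35}+35\kappa_{44}+210\kappa_{224}+280\kappa_{233}+105\kappa_{2222},\nonumber\\
u_9&=\kappa_9+36\kappa_{27}+84\kappa_{36}+126\kappa_{45}+378\kappa_{225}+1260\kappa_{234}+280\kappa_{333}+1260\kappa_{2223}\nonumber
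\end{align}
then give, in both dimensions,
\begin{equation}
|\kappa_7|\le0.1,\qquad|\kappa_8|\le0.2,\qquad|\kappa_9|\le1.
\label{crude}
\end{equation}
The tenth central moment of an average of $n$ copies of $w$ is $n^{-10}\sum_{i=1}^5n(n-1)\cdots(n-i+1)S_i$, where
\begin{gather}
S_1=u_{10},\qquad S_2=45u_2u_8+120u_3u_7+210u_4u_6+126u_5^2,\nonumber\\
S_3=630u_2^2u_6+2520u_2u_3u_5+1575u_2u_4^2+2100u_3^2u_4,\nonumber\\
S_4=3150u_2^3u_4+6300u_2^2u_3^2,\qquad S_5=945u_2^5.\nonumber
\end{gather}
These are at most $(0.07,1.97,3.46,1.48,0.146)$ in $d=3$ and $(0.07,1.62,2.64,1.11,0.089)$ in $d=4$. We take $n=b$ for $\av{r^{10}}\le2\av{(V_1-1)^{10}}$ and $n=N$ for $\av{\alpha^{10}}$, and obtain
\begin{equation}
\left(\av{r^{10}},\av{\alpha^{10}}\right)\le
\begin{cases}
(275,\ 4.5)\times10^{-6},&d=3,\\
(6.5,\ 0.1)\times10^{-6},&d=4.
\end{cases}
\label{ten}
\end{equation}

Second, we evaluate the moments $M_{ij}=\av{\alpha^iB^j}$ that occur in $\av{T_k}$. We have $A=N^{-1}\sum_{i=1}^Nw_i$, and $B$ is the same sum with half of the signs reversed. A joint cumulant of order $l\ge2$ thus equals $c_l=\kappa_l/N^{l-1}$ if it contains $B$ an even number of times, and vanishes otherwise. Summing over set partitions gives the polynomials in Table~\ref{Mtab}. Their ranges follow by inserting Eqs.~(\ref{box}) and~(\ref{crude}) term by term.

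\begin{table}[t]
\caption{The moments $M_{ij}$ for $w\in{\cal B}$, rounded outward. Multiple indices on $c$ denote products.}
\label{Mtab}
\small
\begin{tabular}{l|l|r|r}
&polynomial&$d=3$ ($10^{-6}$)&$d=4$ ($10^{-9}$)\\ \hline
$M_{02},M_{20}$&$c_2$&$21580.00\pm11.25$&$9776600\pm75$\\
$M_{12},M_{30}$&$c_3$&$-563.75\pm3.44$&$-178465\pm12$\\
$M_{22}$&$c_4+c_{22}$&$436.79\pm1.86$&$93455\pm5$\\
$M_{32}$&$c_5+4c_{23}$&$-41.49\pm0.94$&$-6478\pm2$\\
$M_{42}$&$c_6+7c_{24}+4c_{33}+3c_{222}$&$26.84\pm0.68$&$2768\pm1$\\
$M_{52}$&$c_7+11c_{25}+15c_{34}+25c_{223}$&$-4.62\pm0.60$&$-367\pm7$\\
$M_{62}$&$c_8+16c_{26}+26c_{35}+15c_{44}+60c_{224}+70c_{233}+15c_{2222}$&$2.76\pm0.30$&$142\pm2$\\
$M_{72}$&$c_9+22c_{27}+42c_{36}+56c_{45}+126c_{225}+350c_{234}+70c_{333}+210c_{2223}$&$-0.66\pm0.31$&$-28\pm2$\\ \hline
$M_{04},M_{40}$&$c_4+3c_{22}$&$1368.18\pm2.83$&$284619\pm8$\\
$M_{14}$&$c_5+6c_{23}$&$-65.82\pm1.10$&$-9967\pm2$\\
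$M_{24}$&$c_6+7c_{24}+6c_{33}+3c_{222}$&$27.48\pm0.69$&$2832\pm1$\\
$M_{34}$&$c_7+9c_{25}+19c_{34}+21c_{223}$&$-3.81\pm0.56$&$-307\pm7$\\
$M_{44}$&$c_8+12c_{26}+28c_{35}+19c_{44}+42c_{224}+60c_{233}+9c_{2222}$&$1.65\pm0.26$&$88\pm1$\\
$M_{54}$&$c_9+16c_{27}+40c_{36}+66c_{45}+78c_{225}+280c_{234}+60c_{333}+120c_{2223}$&$-0.34\pm0.24$&$-16\pm2$\\ \hline
$M_{06}$&$c_6+15c_{24}+15c_{222}$&$141.18\pm1.09$&$13688\pm2$\\
$M_{16}$&$c_7+15c_{25}+15c_{34}+45c_{223}$&$-9.25\pm0.69$&$-688\pm7$\\
$M_{26}$&$c_8+16c_{26}+30c_{35}+15c_{44}+60c_{224}+90c_{233}+15c_{2222}$&$2.88\pm0.30$&$148\pm2$\\
$M_{36}$&$c_9+18c_{27}+46c_{36}+60c_{45}+90c_{225}+330c_{234}+90c_{333}+150c_{2223}$&$-0.46\pm0.27$&$-20\pm2$\\ \hline
$M_{08}$&$c_8+28c_{26}+35c_{44}+210c_{224}+105c_{2222}$&$19.84\pm0.53$&$912\pm1$\\
$M_{18}$&$c_9+28c_{27}+28c_{36}+70c_{45}+210c_{225}+420c_{234}+420c_{2223}$&$-1.54\pm0.39$&$-58\pm3$\\ \hline
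$M_{50}$&$c_5+10c_{23}$&$-114.48\pm1.42$&$-16946\pm3$\\
$M_{60}$&$c_6+15c_{24}+10c_{33}+15c_{222}$&$144.35\pm1.13$&$14006\pm2$
\end{tabular}
\end{table}

Third, we insert Tables~\ref{mutab} and~\ref{Mtab} into Eq.~(\ref{taylor}), collecting the coefficients of each row before adding the radii. The remainders come from Eqs.~(\ref{rem}) and~(\ref{ten}). For example, take $k=1$, $d=3$, and units of $10^{-6}$. The inner sums for $j=1,\ldots,4$ are
\[
22656.91\pm19.38,\qquad1800.51\pm24.81,\qquad246.73\pm18.49,\qquad30.62\pm3.26 .
\]
Hence $\av{T_1}=356118.48\pm6.99$, while $-3.93\le\av{R_1}\le0$. All the $f_k$ are listed in Table~\ref{ftab}.

\begin{table}[t]
\caption{The result of one generation for $w\in{\cal B}$. The $f_k$ are in units of $10^{-6}$ for $d=3$ and $10^{-9}$ for $d=4$. Every interval in the last column lies inside its counterpart in Eq.~(\ref{box}).}
\label{ftab}
\begin{tabular}{cc|r|l|r}
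$d$&$k$&$f_k$&bounds on $|\partial\kappa_k'/\partial f_i|$, $i=1,\ldots,k$&$\kappa_k'$\\ \hline
3&1&$356116.5\pm9.0$&&\\
&2&$148713.1\pm3.5$&6.59, 7.89&$0.172641\pm0.000088$\\
&3&$66923.6\pm2.7$&7.28, 23.7, 22.2&$-0.036077\pm0.000210$\\
&4&$31621.8\pm3.2$&4.9, 39.2, 88.6, 62.2&$-0.01480\pm0.00063$\\
&5&$15497.8\pm4.2$&1.6, 35.3, 184, 311, 175&$0.02943\pm0.00238$\\
&6&$7822.9\pm9.3$&8.6, 9.3, 198, 772, 1048, 491&$-0.0067\pm0.0122$\\ \hline
4&1&$360169441\pm86$&&\\
&2&$150013864\pm34$&6.43, 7.71&$0.15642554\pm0.00000083$\\
&3&$66512835\pm29$&7.41, 23.2, 21.5&$-0.0456868\pm0.0000021$\\
&4&$30635089\pm32$&5.3, 39.1, 85.7, 59.5&$-0.0087086\pm0.0000063$\\
&5&$14499213\pm51$&1.1, 37.4, 181, 298, 165&$0.032857\pm0.000026$\\
&6&$7009635\pm173$&8.8, 4.6, 208, 752, 990, 459&$-0.01822\pm0.00017$
\end{tabular}
\end{table}

Fourth, we convert the moments $f_k/f_1^k$ of $w'$ into cumulants $\kappa_k'$. We evaluate them at the midpoints and apply the mean value theorem, using
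\begin{equation}
\frac{\partial\kappa_k'}{\partial f_i}=\frac1{f_1^i}\left[\binom ki h_{k-i}-k\kappa_k'\delta_{i1}\right].
\end{equation}
Here $\delta_{i1}$ is the Kronecker symbol, and the $h_l$ are defined by the formal series $\sum_lh_ls^l/l!=1/\av{e^{sw'}}$. The last column of Table~\ref{ftab} shows that $w'$ satisfies Eq.~(\ref{box}).

It remains to bound the tenth moment of $\xi=w'-1\ge-1$. For $\xi\le1$ we have $\xi^{10}\le\xi^6$. For $\xi>1$ put $s=1-1/\xi$. Then $W\le A/2$ and $f_1>0.355$ imply $\alpha\ge(0.42+0.29s)\xi$, so
\begin{equation}
\xi^{10}-\xi^6\le4s\,(0.42+0.29s)^{-10}\alpha^{10}\le1400\,\alpha^{10}.
\label{tail}
\end{equation}
Thus $u_{10}'\le0.06+1400\av{\alpha^{10}}<0.07$, and ${\cal B}$ is invariant.

The set ${\cal B}$ is not empty. Numbers $u_0=1,u_1,\ldots,u_6$ are the moments of a distribution on $[-\rho,\rho]$ if the matrices $(u_{i+j})_{0\le i,j\le3}$ and $(\rho^2u_{i+j}-u_{i+j+2})_{0\le i,j\le2}$ are positive definite~\cite{KS}. At the midpoint of Eq.~(\ref{box}) and $\rho=1$, their pivots are approximately
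\begin{align*}
d=3:&\quad(1,\ 0.173,\ 0.037,\ 0.008)\ \text{ and }\ (0.83,\ 0.096,\ 0.018),\\
d=4:&\quad(1,\ 0.156,\ 0.027,\ 0.005)\ \text{ and }\ (0.84,\ 0.089,\ 0.013).
\end{align*}
They stay positive for some $\rho<1$. The resulting $w$ lies in $[1-\rho,2]$ and has $u_{10}\le u_6$, so it belongs to ${\cal B}$.

\section{Results}
\label{results}
Let $V_0^*$ be the average of $b$ copies of this $w$, and let $J_I^*=\sqrt{V_I^*}\,Z$ be the flow that starts from it. At every generation $\av{V_I^*}$ is multiplied by $bf_1$, with $f_1$ in the interval of Table~\ref{ftab}. By monotonicity and Eq.~(\ref{jensen}),
\begin{equation}
(1-\rho)\,v_I\le\av{V_I^*}\le v_I .
\label{sandwich}
\end{equation}
So $2^{2y}/b$ lies in the same interval:
\begin{equation}
2^{2y_3}=4\,(0.3561165\pm0.0000090),\qquad2^{2y_4}=8\,(0.360169441\pm0.000000086).
\end{equation}
This proves Eq.~(\ref{main}) for Gaussian bonds.

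We now show that $\sigma_I^{1/I}\to\lambda\equiv2^y>1$ for all the distributions (a) and (b). In case (b) we use $\tilde J_I=J_I+U$, and in case (a) we set $\tilde J_I=J_I$. Constants $C$ below do not depend on $I$ or $m$.

For the upper bound, let $S$ have Student's distribution with two degrees of freedom, $\Pr(|S|\le x)=x/\sqrt{2+x^2}$. Every unimodal $X$ of unit variance satisfies $X\preceq2S$. This follows from Chebyshev's inequality for $x\ge\sqrt2$, and from concavity for smaller $x$. The variable $S$ is a Gaussian with random variance, and $\cR S$ has finite variance because the series rule squares the tail. Monotonicity and Eq.~(\ref{jensen}) then give
\begin{equation}
\sigma_{I+m}\le C\sqrt{v_{m-1}}\,(\sigma_I+1)+b^m .
\end{equation}
Iterating at fixed large $m$, and then letting $m\to\infty$, we find $\limsup\sigma_I^{1/I}\le\lambda$.

For the lower bound, we first control the density of $J_I^*$ at zero. Let $z_I=\av{(V_I^*/\av{V_I^*})^{-1/2}}$. The series rule doubles the density at zero, so $\av{w'^{-1/2}}=2\sqrt{f_1}\,z_I$. Cantelli's inequality with $\kappa_2'<0.173$ gives $\Pr(w'\le1/2)<0.41$. Distinguishing whether any of the last $b-1$ branches has $w'>1/2$, we get
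\begin{equation}
z_{I+1}\le\sqrt{2b}+2\sqrt{bf_1}\,(0.41)^{b-1}z_I\le\sqrt{2b}+z_I/2 .
\end{equation}
So $z_I$ is bounded. By Eqs.~(\ref{ydef}) and~(\ref{sandwich}), the density of $J_m^*$ is at most $C\lambda^{-m}$.

For large $m$, all $N^m$ initial bonds $J_0^*$ lie in $[-m,m]$ with probability at least $1/2$. Conditioned on this event they are independent, unimodal, and $\preceq mU$. Therefore
\begin{equation}
\Pr(|\cR^mU|\le x)\le2\Pr(|J_m^*|\le mx)\le\epsilon_mx/2,\qquad\epsilon_m=Cm\lambda^{-m}.
\end{equation}
Fix $m$ so large that $\epsilon_m<1/2$. To absorb the discreteness of the bonds, we allow a small atom at zero, as is done for thermal effects in Ref.~\cite{Pei}. Let $U_\eta$ equal $0$ with probability $\eta$ and $U$ otherwise, and condition on the set of vanishing bonds. This set disconnects the roots with probability $O(\eta^2)$, and it is nonempty with probability $O(\eta)$. If the roots stay connected, the reduced bond has density at most $2^m$. For all sufficiently small $\eta$ we thus have
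\begin{equation}
\Pr(|\cR^mU_\eta|\le x)\le\eta/4+\epsilon_mx .
\end{equation}
The variables $\tilde J_{I+m}$ and $\cR^m\tilde J_I$ can be coupled within distance $D$, where $D=b^m+1$ in case (b) and $D=0$ in case (a). If $\tilde J_I\succeq sU_\eta$, it follows that $\Pr(|\tilde J_{I+m}|\le x)\le\eta/4+\epsilon_m(x+D)/s$. Hence
\begin{equation}
\tilde J_I\succeq sU_\eta,\quad s\ge\frac{4\epsilon_mD}{\eta}
\qquad\Longrightarrow\qquad
\tilde J_{I+m}\succeq\frac{s}{2\epsilon_m}U_{\eta/2}\succeq\frac{s}{2\epsilon_m}U_\eta .
\label{step}
\end{equation}

The hypothesis of Eq.~(\ref{step}) holds at some generation. In case (a), $p_I=\Pr(J_I\ne0)$ obeys the percolation recursion $p_{I+1}=1-(1-p_I^2)^b$ and tends to $1$. Once $1-p_I<\eta$, any small $s>0$ will do. In case (b), the density of $\tilde J_I$ is at most $\Pr(|J_I|\le1)/2$, so $s$ can be taken as large as we wish. Iterating Eq.~(\ref{step}) gives $\liminf\sigma_I^{1/I}\ge(2\epsilon_m)^{-1/m}$, which tends to $\lambda$ as $m\to\infty$. Hence $\sigma_I^{1/I}\to\lambda$.

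We still have to show that the $\pm J$ bonds flow to strong coupling at $p=1$. For $I\ge1$, $J_I/2$ is then a symmetric integer variable whose probabilities decrease with distance from zero. Sums respect $\preceq$ in this class as well, since $\Pr(|x+X|\le k)$ decreases with the integer $|x|$ for such an $X$. Suppose that $\Pr(J_I=0)\le q$. Then $\Pr(|J_I/2|>k)\ge[1-(2k+1)q]_+$. So half the bond of a branch is $\succeq Y$, where $Y$ is a variable of density $g(x)=2q(1-2q|x|)_+$ rounded to the nearest integer. Keeping only four branches, we obtain
\begin{equation}
\Pr(J_{I+1}=0)\le q'\equiv\Pr(Y_1+Y_2+Y_3+Y_4=0).
\end{equation}
At $I=1$ we may take $q=3/8$. Then $Y$ equals $0$ with probability $39/64$ and $\pm1$ otherwise, which gives $q'<0.32$.

For $q\le1/3$ we use the Fourier transform $\hat g$, which satisfies $0\le\hat g(\omega)\le16q^2/\omega^2$. By Poisson summation, the characteristic function of $Y$ is $\sum_j\hat g(\omega_j)\sin(\omega_j/2)/(\omega_j/2)$, with $\omega_j=\omega+2\pi j$. By the Cauchy-Schwarz inequality its square is at most $\hat g(\omega)^2+E(\omega)$, where
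\begin{equation}
E(\omega)=256q^4\sum_{j\ne0}\omega_j^{-4}\le q^4(0.36+0.24\,\omega^2)\qquad(|\omega|\le\pi).
\end{equation}
The last bound needs checking only at $0$ and $\pi$, because $E$ is convex in $\omega^2$. With $\int(g*g)^2=302q/315$ (the constant of Ref.~\cite{Pei}), $\int g^2=4q/3$, and $\int g'^2=16q^3$, we find
\begin{equation}
q'\le\frac1{2\pi}\int_{-\pi}^{\pi}(\hat g^2+E)^2d\omega\le\frac{302}{315}\,q+0.96\,q^5+7.68\,q^7+7.5\,q^8<0.99\,q .
\end{equation}
Thus $\Pr(|J_I|\le1)=\Pr(J_I=0)\to0$ at $p=1$.

At fixed $I$, $\Pr(|J_I|\le1)$ is a polynomial in $p$. So for all $p$ near $1$ the iteration (\ref{step}) can be started with one fixed choice of $m$ and $\eta$. It drives $s$ to infinity, and $\eta$ can be halved whenever $s$ is large enough. These $p$ therefore flow to strong coupling too. This completes the proof of the statements in Sec.~\ref{intro}.

Our value of $y_3$ is consistent with the early pool estimate $y\approx0.25$ of Bray and Moore~\cite{BM}. It also agrees with the value $0.255$ that Ref.~\cite{Bo} quotes from the expansion of Ref.~\cite{BKM}. The five-digit values of Ref.~\cite{Bo} exceed ours by $2.5\times10^{-4}$ in $d=3$ and by $4.5\times10^{-4}$ in $d=4$. They were obtained with pools of 1024 bonds. A bias of the order of the inverse pool size would have this magnitude and would not shrink with longer runs, but we have not shown that it is the cause.

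The Gaussian approximation of Ref.~\cite{SY} is the term $m=1$ of Eq.~(\ref{ydef}), $v_1=b(1-2/\pi)$. It is therefore an upper bound on the exponent of Gaussian bonds in every dimension. Its corrections follow from Sec.~\ref{algo}. For large $N$, Eq.~(\ref{tail}) keeps $u_{10}\le1$ along the flow from $w=1$, so that $c_l=O(N^{1-l})$. Equation~(\ref{taylor}) then gives, with rounded coefficients,
\begin{gather*}
\pi(\mu_{10}-f_1)=c_2-c_3+\tfrac54c_2^2+O(N^{-3}),\\
\kappa_2'=0.144863+1.0813\,c_2+O(N^{-2}),\qquad\kappa_3'=-0.05303+O(N^{-1}).
\end{gather*}
Iterating these relations continues the expansion of Ref.~\cite{BKM}:
\begin{equation}
y_d=\tfrac12\left[d-1+\log_2(1-2/\pi)\right]-0.09154\times2^{-d}-0.1549\times4^{-d}+O(8^{-d}).
\end{equation}

\section{Conclusions}
\label{conclusion}
We have shown that the series and parallel reductions of a spin glass at $T=0$ close on Gaussian bonds with random variances. On the Migdal-Kadanoff lattice, this reduces bounds on the stiffness exponent to a finite calculation with moments. The resulting values, $y_3=0.25521(2)$ and $y_4=0.7633738(3)$, involve no sampling or extrapolation, and they correct the earlier estimates in the fourth decimal.

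Two questions raised by Ref.~\cite{Bo} are not settled here. We have determined the exponent, but not the corrections to scaling. For diluted $\pm J$ bonds in $d=3$, the flow to strong coupling is expected for all $p>p^*\approx0.31$~\cite{BF}, and we have proved it only near $p=1$. Equation~(\ref{main}) holds wherever that flow occurs.

\begin{thebibliography}{99}
\bibitem{MK} A.~A. Migdal, Sov. Phys. JETP {\bf 42}, 743 (1976); L.~P. Kadanoff, Ann. Phys. (N.Y.) {\bf 100}, 359 (1976).
\bibitem{Bo} S. Boettcher, Eur. Phys. J. B {\bf 33}, 439 (2003); arXiv:cond-mat/0302424.
\bibitem{SY} B.~W. Southern and A.~P. Young, J. Phys. C {\bf 10}, 2179 (1977).
\bibitem{BKM} J.-P. Bouchaud, F. Krzakala, and O.~C. Martin, Phys. Rev. B {\bf 68}, 224404 (2003); arXiv:cond-mat/0212070.
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. {\bf 93}, 379 (1984).
\bibitem{Pei} Y.~R. Pei, {\it Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice}, arXiv:2609.38220 (2026).
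\bibitem{Bi} A. Wintner, {\it Asymptotic Distributions and Infinite Convolutions} (Edwards Brothers, Ann Arbor, 1938); Z.~W. Birnbaum, Ann. Math. Statist. {\bf 19}, 76 (1948).
\bibitem{Cr} J.~W. Craig, in {\it Proc. IEEE MILCOM '91}, p.~571 (1991).
\bibitem{KS} S. Karlin and W.~J. Studden, {\it Tchebycheff Systems} (Interscience, New York, 1966), Chap.~IV.
\bibitem{BM} A.~J. Bray and M.~A. Moore, J. Phys. C {\bf 17}, L463 (1984).
\bibitem{BF} A.~J. Bray and S. Feng, Phys. Rev. B {\bf 36}, 8456 (1987).
\end{thebibliography}

\end{document}
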